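\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\M}{{\cal M}}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Exact resummation of the worldline heat kernel expansion\\
on flat manifolds with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Laplace type operators on $\mathbb R_+\times\mathbb R^{D-1}$, with a matrix gauge field and potential, and with Dirichlet, Neumann, Robin or mixed boundary conditions. The worldline formalism produces their heat trace as a series in the proper time, which in general diverges. We prove that for analytic and integrable backgrounds this series is Borel summable, and that its sum is the exact trace at every proper time. The heat kernel coefficients thus leave no room for nonperturbative corrections. The main obstacle is that the method of images destroys the analyticity of the background. We avoid it by decomposing each worldline into a base point, a size and a shape, all inside the physical half space. The Borel transform converges up to twice the radius of analyticity of the background, and a toy model shows that this is optimal. For a scalar field we also give in closed form the terms quadratic in the potential at all orders, and we compute the complete coefficients $A_5$ and $A_{11/2}$.
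\end{abstract}

\section{Introduction}

In the worldline formalism a one-loop effective action is written as a sum over the closed trajectories of a particle \cite{Schubert}. For a real boson with fluctuation operator $H$ one has
\begin{equation}
\Gamma=-\frac12\int_0^\infty\frac{d\beta}{\beta}\,\Tr e^{-\beta H},
\label{eff}
\end{equation}
and the trace is a path integral over loops of duration $\beta$. Bastianelli, Corradini and Pisani \cite{BCP} applied this approach to the half space $\M=\mathbb R_+\times\mathbb R^{D-1}$ by means of an image charge. They computed the small $\beta$ expansion of the trace through the coefficient $A_{7/2}$, for a scalar potential and Dirichlet or Neumann conditions. Together with Schubert they then derived master formulas for all orders, in terms of multiple integrals, and reached $A_{9/2}$ \cite{BCPS}. The formalism has since been extended to Robin conditions \cite{Robin}, to the ball \cite{ball}, to spinors \cite{Manzo} and to Yang--Mills fields \cite{YM}.

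The expansion is asymptotic, and on its face it controls only the lower end of the integral (\ref{eff}). It is natural to ask whether it knows about the rest. The answer is negative for smooth potentials, and on an interval it is negative even for a free particle. On the half space there is a reason for doubt in the analytic case too. The image method replaces $V(y,z)$ by $V(|y|,z)$, which is generically not even $C^1$, whereas Borel summation relies on analyticity.

We show here that for analytic, integrable backgrounds nothing is lost. The series
\begin{equation}
B(t)=\sum_{n\in\mathbb N/2}\frac{A_n}{\Gamma(n+1)}\Big(\frac{t^2}{2}\Big)^n
\label{borel}
\end{equation}
converges for small $t$, it can be continued along the whole positive axis, and for every $\beta>0$
\begin{equation}
(2\pi\beta)^{D/2}\,\Tr\big(e^{-\beta H}-e^{-\beta H_0}\big)
=\frac1\beta\int_0^\infty dt\;t\,e^{-t^2/2\beta}\,B(t).
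\label{main}
\end{equation}
Here $H_0$ is the free operator, whose contribution is omitted from the $A_n$. This holds in any dimension, with nonabelian gauge fields and with mixed boundary conditions.

Boundary heat kernel coefficients have been studied by many methods, see \cite{MO,BGKV,BFSV} and the review \cite{Vass}. Their large order behaviour was analysed for billiards by Berry and Howls \cite{BH}, and for analytic manifolds in \cite{BGK}. The closest result to ours is due to Harg\'e \cite{Harge}. He proved Borel summability of the full heat kernel on $\mathbb R^D$, without boundary, for a class of entire scalar and vector potentials. Other boundaryless situations are treated in \cite{Dunne,LLT}. In one dimension, related Laplace representations follow from the theory of ordinary differential equations \cite{Simon,Nemes}. We have found no summability theorem for the boundary expansion in higher dimensions.

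Our proof borrows three ideas. Loops are rescaled to unit proper time, as in worldline numerics \cite{Gies}. They are based at their lowest point, as in Vervaat's transformation \cite{Vervaat}. Finally, the classical action is used as the Borel variable, as in the work of Balian and Bloch \cite{BB}.

Section 2 sets up the perturbative series. In section 3 we describe the method and prove (\ref{main}). We then compute the scalar coefficients through $A_{11/2}$, and use a toy model to show that our radius of convergence cannot be improved. Section 4 contains our conclusions.

\section{Heat trace and closed worldlines}

We use coordinates $x=(y,z^i)$ with $y\ge0$, and write $\tilde x=(-y,z^i)$ for the image point. The operator
\begin{equation}
H=-\tfrac12(\pa_\mu+{\cal A}_\mu)^2+V
\end{equation}
acts on fields with $N$ components, subject at $y=0$ to
\begin{equation}
\Pi_-\phi=0,\qquad \Pi_+(\pa_y+{\cal A}_y-S)\phi=0,\qquad \Pi_\pm=\tfrac12(1\pm\chi).
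\label{bc}
\end{equation}
The matrix $\chi$ is constant and hermitian, with $\chi^2=1$. The choices $\chi=-1$ and $\chi=1$ give Dirichlet and Robin conditions, and the bag, absolute and relative conditions of \cite{Manzo,YM} have the form (\ref{bc}) on a flat half space. The matrix functions ${\cal A}_\mu(x)$, $V(x)$ and $S(z)$ need not have any hermiticity property.

We say that a matrix function $w$ on $\M$ is \emph{of class $\rho$} if it extends holomorphically to all points $x+\zeta$ with $x\in\M$, $\zeta\in\mathbb C^D$, $|\zeta|<\rho$, and if
\begin{equation}
w_r(x)=\sup_{|\zeta|\le r}\|w(x+\zeta)\|\quad\text{is integrable on $\M$ for every } r<\rho .
\label{class}
\end{equation}
The same definition is used on $\pa\M$. \emph{Our only assumption is that ${\cal A}_\mu$, $V$ and $S$ are of class $\rho$ for some $\rho>0$.}

For $r<r'<\rho$ one has $w_r(x)\le w_{r'}(x+\eta)$ whenever $\eta\in\M$ and $|\eta|\le r'-r$. Averaging over $\eta$ shows that $w_r$ is bounded, and that its integrals over the hyperplanes $y={\rm const}$ are uniformly bounded. Hence the class is closed under products and restriction to $\pa\M$, and by Cauchy's estimate also under differentiation. Below, $C$ denotes constants that may depend on the background and on auxiliary parameters such as $r$, but never on the perturbative order.

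Let $H_0$ be the operator with ${\cal A}_\mu=V=S=0$. It is a direct sum of Dirichlet and Neumann Laplacians, with kernel
\begin{equation}
K_0(x,x';\beta)=k_\beta(x-x')+\chi\,k_\beta(x-\tilde x'),\qquad
k_\beta(x)=\frac{e^{-x^2/2\beta}}{(2\pi\beta)^{D/2}} .
\label{K0}
\end{equation}
If $K$ is the heat kernel of $H$, the left hand side of (\ref{main}) is by definition
\begin{equation}
\Omega(\beta)=(2\pi\beta)^{D/2}\int_\M dx\,\tr\big[K(x,x;\beta)-K_0(x,x;\beta)\big]
\sim\sum_{n\in\mathbb N/2}A_n\beta^n .
\end{equation}

As quadratic forms $H=H_0+W$, where
\begin{gather}
\langle\psi|W|\phi\rangle=\int_\M\psi^\dagger(v+a^\mu\pa_\mu)\phi+\int_{\pa\M}\psi^\dagger\sigma\phi,\\
v=V-\tfrac12{\cal A}^2-\tfrac12\pa\cdot{\cal A},\qquad a^\mu=-{\cal A}^\mu,\qquad
\sigma=\tfrac12\Pi_+(S-{\cal A}_y)\Pi_+ .\nonumber
\end{gather}
There are thus three types of vertex, all of class $\rho$. We iterate Duhamel's formula and integrate over the diagonal. Merging the first and last propagators and symmetrizing cyclically, we get $\Omega=\sum_{\ell\ge1}\Omega_\ell$ with
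\begin{equation}
\Omega_\ell(\beta)=(2\pi\beta)^{D/2}\,\frac{(-\beta)^\ell}{\ell}\int d\tau\,
\Tr\big[We^{-\beta\tau_1H_0}\cdots We^{-\beta\tau_\ell H_0}\big].
\label{dyson}
\end{equation}
The integral is over the simplex $\tau_j\ge0$, $\sum_j\tau_j=1$.

These steps are justified by the Gaussian estimates of Levi's parametrix method, which we recall because we shall need them again. The image point is always the more distant one, so
\[
\|K_0\|\le2k_\beta(x-x'),\qquad \|\pa_\mu K_0\|\le C\beta^{-1/2}k_{2\beta}(x-x').
\]
Pair the $j$-th vertex with the propagator on its right and integrate over its position. At fixed $\beta$ the result is at most $C\tau_j^{-1/2}$. The singular factor comes from the derivative for $a^\mu$, and from the missing normal integration for $\sigma$.

In a closed chain we first bound the longest propagator, which has $\tau_j\ge1/\ell$, by its maximum. The vertices of the remaining open chain are then integrated one after the other, and the last integral converges by (\ref{class}). We call this the \emph{chain estimate}. Since
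\begin{equation}
\int d\tau\prod_{j=1}^\ell\tau_j^{-e_j}=\frac{\prod_j\Gamma(1-e_j)}{\Gamma(\ell-\sum_je_j)},\qquad e_j<1,
\label{simplex}
\end{equation}
the term of order $\ell$ is absolutely bounded by $C^\ell/\Gamma(\ell/2)$. The series therefore converges for every $\beta>0$.

\section{Resummation on a flat space with boundary}

Define the half strip
\[
U_r=\{t\in\mathbb C:\ {\rm dist}(t,[0,\infty))<2r\}.
\]
In the next two subsections we prove the following statement.

\medskip\noindent{\bf Theorem.} {\it Let ${\cal A}_\mu$, $V$ and $S$ be of class $\rho$. Then the series (\ref{borel}) converges for $|t|<2\rho$ and extends holomorphically to $U_\rho$. For every $c>0$ one has $|B(t)|\le C_c\,e^{ct^2}$ on $t\ge0$, and (\ref{main}) holds for all $\beta>0$.}

\subsection{The method}

We insert (\ref{K0}) in (\ref{dyson}) and expand. A \emph{graph} $G$ of order $\ell$ is a choice of one function $w_j\in\{v,a^\mu,\sigma\}$ for each vertex, and of the direct or the image term for each link. There are at most $(2D+4)^\ell$ such graphs. Let $\ell_a$ and $\ell_\sigma$ count the vertices of type $a$ and $\sigma$.

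For a direct link we set $\Delta_j=x_j-x_{j+1}$ and $\chi_j=1$. For an image link we set $\Delta_j=x_j-\tilde x_{j+1}$ and $\chi_j=\chi$. The Gaussians combine into $e^{-Q/2\beta}$ and the derivatives produce a factor $\beta^{-\ell_a}P$, where
\begin{equation}
Q=\sum_{j=1}^\ell\frac{|\Delta_j|^2}{\tau_j},\qquad
P=\prod_{j\ \text{of type }a}\Big(-\frac{\Delta_j^{\mu_j}}{\tau_j}\Big).
\end{equation}
All the points $x_j$ lie in $\M$, so the background is never reflected.

We call $G$ a bulk graph if it has no image link and no $\sigma$ vertex, and a boundary graph otherwise. We separate the zero modes by writing $x_j=x_0+\xi_j$, with base point
\begin{equation}
x_0=(y_0,z_1),\qquad
y_0=\begin{cases}\min_jy_j&\text{for a bulk graph,}\\ 0&\text{for a boundary graph.}\end{cases}
\end{equation}
The point $x_0$ runs over $\M$ or $\pa\M$, respectively, and the Jacobian is one. With this choice $\xi=(\xi_1,\dots,\xi_\ell)$ ranges over a \emph{cone that does not depend on $x_0$}, and $Q$ and $P$ are homogeneous functions of $\xi$ alone. Moreover
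\begin{equation}
\xi_j\in\M,\qquad |\xi_j|^2\le\tfrac14Q .
\label{key}
\end{equation}

To prove the inequality, split $Q=Q_y+Q_z$. As $\sum_j\tau_j=1$, the Cauchy--Schwarz inequality gives
\[
Q_z^{1/2}\ge\sum_k|z_k-z_{k+1}|\ge2|z_j-z_1|,\qquad Q_y^{1/2}\ge\sum_k|\Delta_k^y| .
\]
An image link has $|\Delta^y_k|=y_k+y_{k+1}$, the length of a detour through the wall. The last sum is therefore the length of a closed route on the half line that visits both $y_j$ and $y_0$. It is at least $2(y_j-y_0)$, and (\ref{key}) follows.

Rescaling $\xi\to\sqrt\beta\,\xi$, the contribution of the graph becomes
\begin{gather}
\Omega_G(\beta)=\beta^\alpha\int d\tau\,d\xi\;{\cal W}(\tau,\xi)\int dx_0\,
\tr\prod_{j=1}^\ell w_j(x_0+\sqrt\beta\,\xi_j)\,\chi_j,\label{graph}\\
{\cal W}=\frac{(-1)^\ell(2\pi)^{D/2}}{\ell}\,\frac{P\,e^{-Q/2}}{\prod_j(2\pi\tau_j)^{D/2}} .\nonumber
\end{gather}
The exponent is $\alpha=\ell-\frac12(\ell_a+\ell_\sigma)$ for a bulk graph, and is larger by $\frac12$ for a boundary graph. In all cases $2\alpha$ is an integer and $\ell/2\le\alpha\le\ell+\frac12$.

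The weight satisfies
\begin{equation}
\int d\tau\,d\xi\,|{\cal W}|\le C^\ell .
\label{mass}
\end{equation}
Indeed, $|P|\le C^\ell e^{Q/8}\prod_{j\ \text{of type }a}\tau_j^{-1/2}$, which leaves a factor $e^{-3Q/8}$. Of this, $e^{-Q/8}$ gives a closed chain of Gaussians $k_{4\tau_j}$, to which the chain estimate applies. In a bulk graph the last vertex of the chain is held fixed, because the translations have been removed. In a boundary graph its normal coordinate $y$ may still have to be integrated, and this converges because $e^{-Q/4}\le e^{-y^2}$ by (\ref{key}).

Next we separate the size of the loop from its shape. We adjoin to $\xi$ some dummy variables $\eta$ with the standard normal distribution, so that $Q$ becomes $Q+|\eta|^2$ and (\ref{key}) still holds. Let $2\nu$ be $\ell_a$ plus the dimension of the enlarged cone. We use the smallest positive number of dummy variables for which
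\[
p=\nu-\alpha-1
\]
is a non-negative integer. Then $p<\nu\le C\ell$.

In polar coordinates $\xi_j=R\,\theta_j$, with $R^2=Q$, the radial weight is $R^{2\nu-1}e^{-R^2/2}dR$. Setting $u=R^2/2$ we obtain
\begin{align}
\Omega_G(\beta)&=\frac{\beta^\alpha}{\Gamma(\nu)}\int_0^\infty du\,u^{\nu-1}e^{-u}f_G(\sqrt{2\beta u}),\label{radial}\\
f_G(t)&=\int d\mu_G(\theta)\int dx_0\,\tr\prod_{j=1}^\ell w_j(x_0+t\theta_j)\,\chi_j .\nonumber
\end{align}
The signed measure $\mu_G$ includes the $\tau$ integral and does not depend on $\beta$ or on the background. By (\ref{mass}) its total variation is at most $C^\ell$. By (\ref{key}) it is supported on shapes with $\theta_j\in\M$ and $|\theta_j|\le\frac12$. For a $\sigma$ vertex both $x_0$ and $\theta_j$ lie in $\pa\M$.

Now let $r<\rho$ and $t\in U_r$, so that $t=t_0+\epsilon$ with $t_0\ge0$ and $|\epsilon|<2r$. Then $x_0+t_0\theta_j\in\M$ and $|\epsilon\theta_j|<r$. We use the integrability (\ref{class}) for one vertex, on $\M$ or on a hyperplane, and boundedness for the others. This shows that
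\begin{equation}
f_G\ \text{is holomorphic in }U_\rho,\qquad |f_G|\le C^\ell\ \text{ in }U_r .
\label{fbound}
\end{equation}
The boundary affects only the distribution of the shapes, while the dependence on the size is analytic.

It remains to bring (\ref{radial}) to the Borel form. With $t=\sqrt{2\beta u}$ we have $\beta^\alpha u^{\nu-1}=u^p(t^2/2)^\alpha$ and $u\pa_u=\frac12t\pa_t$. Integrating by parts $p$ times gives
\begin{gather}
\Omega_G(\beta)=\int_0^\infty du\,e^{-u}B_G(\sqrt{2\beta u}),\label{ibp}\\
B_G(t)=\frac{t^{2\alpha}}{2^\alpha\Gamma(\nu)}\prod_{i=1}^p\Big(\alpha+i+\tfrac12t\pa_t\Big)f_G(t).\nonumber
\end{gather}

To bound $B_G$ at $t\in U_r$, take $r<r'<\rho$. We start from the disc of radius $\delta=2(r'-r)$ around $t$, which lies in $U_{r'}$, and shrink it by $\delta/p$ for each factor in the product. By Cauchy's estimate each factor multiplies the supremum by at most
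\[
\nu+\frac{p(|t|+\delta)}{2\delta}\le C\nu(1+|t|).
\]
Furthermore $\Gamma(\nu)\ge p!\,\Gamma(\alpha+1)$ and $\nu^p\le p!\,e^\nu$. Hence, with an exponent $d$ that depends only on $D$,
\begin{equation}
|B_G(t)|\le\frac{\big[C(1+|t|)^d\big]^\ell}{\Gamma(\ell/2+1)},\qquad t\in U_r .
\label{BG}
\end{equation}

\subsection{Sum over all graphs}

By (\ref{BG}) the sum $B=\sum_GB_G$ converges locally uniformly. It is holomorphic in $U_\rho$, and
\begin{equation}
|B(t)|\le\exp\big[C(1+|t|)^{2d}\big],\qquad t\in U_r .
\label{crude}
\end{equation}
This bound is too weak to exchange the sum with the integral in (\ref{ibp}). We improve it on the real axis by studying (\ref{dyson}) at complex $\beta$.

Fix $c>0$ and let $\re(1/\beta)=c$. The real part $\beta_1$ of $\beta$ then obeys
\begin{equation}
\beta_1=c\,|\beta|^2\le1/c .
\label{circle}
\end{equation}
Each vertex has the form $L^\dagger wR$. The pair $(L,R)$ is $(1,1)$, $(1,\pa_\mu)$ or $(T,T)$, where $T$ is restriction to the boundary. The spectral theorem and the inequality $\|T\phi\|^2\le2\|\phi\|\,\|\pa_y\phi\|$ give, for $s>0$,
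\[
\|e^{-sH_0}\|\le1,\qquad \|\pa_\mu e^{-sH_0}\|\le Cs^{-1/2},\qquad \|Te^{-sH_0}\|\le Cs^{-1/4}.
\]
We write each link as
\[
R_je^{-\beta\tau_jH_0}L_{j+1}^\dagger=\big(R_je^{-\beta_1\tau_jH_0/2}\big)\,{\cal U}_j\,
\big(L_{j+1}e^{-\beta_1\tau_jH_0/2}\big)^\dagger
\]
with ${\cal U}_j$ unitary. Its norm is at most $C(\beta_1\tau_j)^{-e_j}$, where $e_j\le\frac34$ and $\sum_je_j=\frac12(\ell_a+\ell_\sigma)\le\ell/2$.

For the longest link we need the trace norm, and we borrow a factor $\|w(x)\|^{1/2}$ from each adjacent vertex. By (\ref{K0}) and (\ref{class}), the Hilbert--Schmidt norm of $\|w\|^{1/2}Re^{-sH_0}$ is at most $Cs^{-D/4}$ for $R=1$ or $T$, and at most $Cs^{-D/4-1/2}$ for $R=\pa_\mu$. Since $1/\ell\le\tau_j\le1$ and $\beta_1\le1/c$, the trace norm of this link is at most $C(\ell/\beta_1)^{D/2}(\beta_1\tau_j)^{-e_j}$.

The $\tau$ integral is done with (\ref{simplex}), and (\ref{circle}) gives $|\beta|^\ell\beta_1^{-\sum e_j}\le C^\ell$. We conclude that
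\begin{equation}
|\Omega_\ell(\beta)|\le\frac{C^\ell}{\Gamma(\ell/2)}\,|\beta|^{-D/2},\qquad \re(1/\beta)=c .
\label{complex}
\end{equation}
The estimate is locally uniform in $c$, so it also shows that $\Omega_\ell$ is holomorphic for $\re\beta>0$.

Let $\Phi_\ell(s)$ be the result of integrating $\sum_GB_G(\sqrt{2s})$ from $0$ to $s$ a total of $D$ times, the sum being over graphs of order $\ell$. It grows polynomially, and (\ref{ibp}) gives
\begin{equation}
\int_0^\infty ds\,e^{-s/\beta}\Phi_\ell(s)=\beta^{D+1}\Omega_\ell(\beta).
\label{laplace}
\end{equation}
By analytic continuation this holds for $\re\beta>0$. According to (\ref{complex}), the right hand side is absolutely integrable along the line $\re(1/\beta)=c$. Inverting the Laplace transform on that line we find
\[
|\Phi_\ell(s)|\le\frac{C^\ell}{\Gamma(\ell/2)}\,e^{cs}.
\]
Taking $c<1/\beta$, we may now sum (\ref{laplace}) over $\ell$. The function $\Phi=\sum_\ell\Phi_\ell$ is the $D$-fold primitive of $B(\sqrt{2s})$, and for all $c,\beta>0$
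\begin{equation}
|\Phi(s)|\le C_c\,e^{cs},\qquad \int_0^\infty ds\,e^{-s/\beta}\Phi(s)=\beta^{D+1}\Omega(\beta).
\label{Phi}
\end{equation}

The derivatives of $\Phi$ obey bounds of the same form. For large $s$, (\ref{crude}) shows that $\Phi$ is holomorphic and bounded by $e^{Cs^d}$ in the unit disc around $s$. Its Taylor polynomial at $s$ of a suitable degree $m=O(s^d)$, with $m\ge D$, therefore differs from $\Phi$ by at most one on $[s-\frac12,s+\frac12]$. Markov's inequality states that on an interval of unit length a polynomial of degree $m$ satisfies $\max|{\cal P}'|\le2m^2\max|{\cal P}|$. Hence
\[
|\Phi^{(k)}(s)|\le(2m^2)^k\big(1+C_c\,e^{c(s+1/2)}\big),\qquad k\le D .
\]
Since $c$ is arbitrary, the polynomial factor can be absorbed. The case $k=D$ is the bound on $B$ claimed in the theorem, and $D$ integrations by parts in (\ref{Phi}) give (\ref{main}). Finally, Watson's lemma applied to (\ref{main}) identifies the Taylor series of $B$ with (\ref{borel}). This series converges for $|t|<2\rho$ because that disc lies in $U_\rho$. The proof is complete.

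\medskip
Let us note some consequences.
\begin{itemize}
\item Two backgrounds of class $\rho$ with the same coefficients $A_n$ have the same $\Omega(\beta)$ for all $\beta$. They therefore have the same effective action (\ref{eff}), in any proper time regularization.
\item For every $r<\rho$ one has $|A_n|\le C\,\Gamma(n+1)/(2r^2)^n$. If the background is of class $\rho$ for all $\rho$, then $B$ is entire and no analytic continuation is needed.
\item Only graphs with $\ell\le2n$ contribute to $A_n$. Their contribution is found by Taylor expanding (\ref{graph}) in $\sqrt\beta$, and no step function is ever differentiated.
\item Analyticity cannot be replaced by smoothness. Take a scalar bump $V\ge0$ supported away from the wall, with $\chi=\pm1$. Moving it further away leaves every $A_n$ unchanged, but it changes $\Omega_1=-\beta\int_\M V(1+\chi e^{-2y^2/\beta})$.
\end{itemize}

\subsection{Scalar field on the half space}

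We now specialize to the case of \cite{BCP,BCPS}. Thus $N=1$, ${\cal A}_\mu=S=0$ and $\chi=\gamma$, with $\gamma=-1$ for Dirichlet and $\gamma=1$ for Neumann conditions. We write $V_k=\pa_y^kV$ and set $\beta=1$ in intermediate steps. A boundary term with $\ell$ potentials and $k$ derivatives in total belongs to $A_n$ with $n=\ell+(k+1)/2$.

Place the vertices at times $u_j\in[0,1]$ and let $g_{jk}=|u_j-u_k|(1-|u_j-u_k|)$. Denote by $\kappa_j$ and $\nabla_j$ the normal and tangential derivatives acting on the $j$-th potential. Up to total derivatives along the boundary, the tangential Gaussian integrals give $\exp(-\frac12\sum_{j<k}g_{jk}\nabla_j\cdot\nabla_k)$.

The normal integrals of the bulk graph give a power series in the $\kappa_j$. When $\sum_j\kappa_j=0$ this series does not depend on the base point, and it equals
\[
E_\ell=\exp\Big(-\frac12\sum_{j<k}g_{jk}\kappa_j\kappa_k\Big).
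\]
It therefore differs from $E_\ell$ by a total $y$ derivative. Keeping $E_\ell$ in the bulk we get the familiar string-inspired density \cite{FSS}
\begin{multline}
{\cal I}=\exp\Big[-\beta V-\frac{\beta^3}{24}(\pa_\mu V)^2+\frac{\beta^4}{480}(\pa_{\mu\nu}V)^2\\
-\frac{\beta^5}{288}\pa_\mu V\pa_\nu V\pa_{\mu\nu}V-\frac{\beta^5}{13440}(\pa_{\mu\nu\lambda}V)^2+O(\beta^6)\Big].
\label{bulk}
\end{multline}
The total derivative joins the boundary graphs, and together they give the boundary density
\begin{equation}
\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\int_{[0,1]^\ell}du\;F_\ell(u;\kappa)\,
e^{-\frac12\sum_{j<k}g_{jk}\nabla_j\cdot\nabla_k}\,V^{(1)}\cdots V^{(\ell)}\Big|_{y=0}.
\label{bdry}
\end{equation}
For ordered times, with $u_{\ell+1}=u_1+1$ and $K_0$ the kernel on the half line,
\begin{equation}
F_\ell=\sqrt{2\pi}\int_{\mathbb R_+^\ell}\prod_{j=1}^\ell dy_j\,e^{\kappa_jy_j}K_0(y_j,y_{j+1};u_{j+1}-u_j)
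+\frac{E_\ell}{\kappa_1+\dots+\kappa_\ell}.
\end{equation}
The integral is evaluated at negative $\kappa_j$, and the poles of the two terms cancel. We have restored the free term $F_0=\gamma\sqrt{\pi/8}$. By the semigroup property $F_\ell$ reduces to $F_{\ell-1}$ when one $\kappa_j$ vanishes. Undifferentiated potentials therefore sum to a factor $e^{-V}$.

\medskip\noindent\emph{Linear and quadratic terms.} For one vertex,
\begin{equation}
F_1=\gamma\int_0^\infty dy\,e^{\kappa y-2y^2}=\gamma\sqrt{\frac\pi8}\,\sum_{k\ge0}\frac{\kappa^k}{8^{k/2}\,\Gamma(\frac k2+1)} .
\label{F1}
\end{equation}
For two vertices let $u=|u_1-u_2|$ and $g=u(1-u)$. In the variables $y_1\pm y_2$, the graphs with zero, two and one image links give, in this order,
\begin{multline}
F_2=\frac{e^{-g\kappa_1\kappa_2/2}-\varphi(\kappa_1)-\varphi(\kappa_2)}{\kappa_1+\kappa_2}
+\frac{\varphi(\kappa_1)-\varphi(\kappa_2)}{\kappa_1-\kappa_2}\\
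+\gamma\sqrt{\frac\pi8}\,\big\langle e^{(\kappa_1|X_1|+\kappa_2|X_2|)/2}\big\rangle .
\label{F2}
\end{multline}
Here $X_1$ and $X_2$ are standard normal variables with correlation $1-2u$, and
\[
\varphi(\kappa)=\int_0^\infty dy\,\frac{e^{\kappa y-y^2/2g}}{\sqrt{2\pi g}}
=\frac12\sum_{j\ge0}\frac{(g/2)^{j/2}\kappa^j}{\Gamma(\frac j2+1)} .
\]
We carry out the divisions in (\ref{F2}) degree by degree. For the last term we use Nabeya's formula \cite{Nabeya},
\[
\langle|X_1|^k|X_2|^l\rangle=\langle|X_1|^k\rangle\langle|X_2|^l\rangle\;
{}_2F_1\big(-\tfrac k2,-\tfrac l2;\tfrac12;(1-2u)^2\big).
\]
The coefficient of $\kappa_1^k\kappa_2^l$ in $F_2$ is then
\begin{equation}
\epsilon_{kl}\frac{(g/2)^h}{\Gamma(h+1)}
+\gamma\sqrt{\frac\pi8}\;\frac{{}_2F_1\big(-\frac k2,-\frac l2;\frac12;(1-2u)^2\big)}
{8^{(k+l)/2}\,\Gamma(\frac k2+1)\Gamma(\frac l2+1)},\qquad h=\frac{k+l+1}2,
\end{equation}
where $\epsilon_{kl}=1$ if $\min(k,l)$ is odd and $\epsilon_{kl}=0$ otherwise.

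A term with $m$ tangential contractions carries the weight $(-g/2)^m/m!$. For the first summand the $u$ integral is a beta function. For the second, termwise integration gives
\[
\int_0^1du\,g^m\,{}_2F_1\big(a,b;\tfrac12;(1-2u)^2\big)=\frac{m!^2}{(2m+1)!}\,{}_2F_1\big(a,b;m+\tfrac32;1\big),
\]
which is evaluated by Gauss's theorem. The quadratic part of (\ref{bdry}) is thus, to all orders,
\[
\frac12\sum_{k,l,m\ge0}c^{(m)}_{kl}\;\pa_{i_1\cdots i_m}V_k\;\pa_{i_1\cdots i_m}V_l ,
\]
with
\begin{multline}
c^{(m)}_{kl}=\frac{(-1)^m\,\Gamma(m+h+1)}{2\cdot8^{m+h}}
\bigg[\frac{\sqrt\pi\,\epsilon_{kl}}{m!\,\Gamma(h+1)\Gamma(m+h+\frac32)}\\
+\frac{\pi\gamma}{\Gamma(\frac k2+1)\Gamma(\frac l2+1)\Gamma(m+\frac{k+3}2)\Gamma(m+\frac{l+3}2)}\bigg].
\label{ckl}
\end{multline}
This evaluates the two-point parameter integrals of \cite{BCPS} in closed form. Leading terms of this kind for potentials with a jump in some derivative were found in \cite{BV}. In particular $\frac12c^{(0)}_{11}=\sqrt{\pi/8}\,(1+6\gamma)/64$, which reproduces the numbers $-5$ and $7$ fixed in \cite{BCP} with a linear potential.

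\medskip\noindent\emph{Cubic terms.} Terms with four differentiated potentials start beyond $A_{11/2}$. Through this order there are six terms with three differentiated potentials.

Four of them contain a factor $\pa_iV$. The time of such a vertex enters only through its contraction, and $\int_0^1du\,(-g/2)=-\frac1{12}$. Counting labellings in (\ref{bdry}), with $F_{1,k}$ the coefficient of $\kappa^k$ in (\ref{F1}), we get
\begin{equation}
\frac{F_{1,1}V_1+F_{1,2}V_2}{24}(\pa_iV)^2+\frac{c^{(0)}_{11}}{12}V_1\,\pa_iV_1\,\pa_iV
-\frac{F_0}{288}\,\pa_iV\pa_jV\pa_{ij}V .
\label{cubic}
\end{equation}

The other two are $V_1^3$ and $V_1^2V_2$. They can be computed on the half line, where the classical Riccati recursion is available (see e.g.\ \cite{GHSZ}). Let $\psi$ solve $H\psi=-\frac12\omega^2\psi$ with $\psi\sim e^{-\omega y}$ at infinity. The Jost--Pais formulas \cite{JP} state that $\det[(H+\frac12\omega^2)(H_0+\frac12\omega^2)^{-1}]$ equals $\psi(0)$ for Dirichlet conditions and $-\psi'(0)/\omega$ for Neumann conditions. In terms of $\Lambda=-\psi'/\psi$ this reads, for large $\omega$,
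\begin{equation}
-\int_0^\infty\frac{d\beta}\beta\,e^{-\beta\omega^2/2}\frac{\Omega(\beta)}{\sqrt{2\pi\beta}}
=\int_0^\infty dy\,(\Lambda-\omega)+\frac{1+\gamma}2\ln\frac{\Lambda(0)}\omega .
\label{jost}
\end{equation}
Put $q=\omega^2+2V$. A factor $q^{-k/2}$ on the right hand side corresponds to a factor
\begin{equation}
-\frac{\sqrt{2\pi}}{2^{k/2}\,\Gamma(k/2)}\,e^{-V}
\label{dict}
\end{equation}
in $\Omega$. Solving $\Lambda^2-\Lambda'=q$ by number of derivatives gives $\Lambda_0=q^{1/2}$ and
\begin{gather*}
\Lambda_1=\frac{V_1}{2q},\qquad
\Lambda_2=\frac{V_2}{4q^{3/2}}-\frac{5V_1^2}{8q^{5/2}},\qquad
\Lambda_3=\frac{V_3}{8q^2}-\frac{9V_1V_2}{8q^3}+\frac{15V_1^3}{8q^4},\\
\Lambda_4=\frac{V_4}{16q^{5/2}}-\frac{28V_1V_3+19V_2^2}{32q^{7/2}}+\frac{221V_1^2V_2}{32q^{9/2}}-\frac{1105V_1^4}{128q^{11/2}} .
\end{gather*}

Consider Dirichlet conditions first. The rule (\ref{dict}) turns $\Lambda_4$ into
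\[
e^{-V}\Big(\frac{V_2^2}{480}-\frac{V_1^2V_2}{288}+\frac{V_1^4}{1152}\Big)
-\pa_y\Big[e^{-V}\Big(\frac{V_3}{48}-\frac{3V_1V_2}{80}+\frac{25V_1^3}{3024}\Big)\Big].
\]
The first term is the four-derivative part of (\ref{bulk}), so the boundary coefficient of $V_1^3$ is $\frac{25}{3024}$.

The odd part of the Riccati equation says that $\Lambda_1+\Lambda_3+\dots=\frac12\pa_y\ln(\Lambda_0+\Lambda_2+\dots)$. Its integral contains $-\frac{113}{32}V_1^2V_2\,q^{-5}$ at $y=0$. Hence the coefficient of $V_1^2V_2$ is $\frac{113}{6144}\sqrt{\pi/8}$.

For Neumann conditions we must add $\ln\Lambda(0)$, which contains $\frac{107}{48}V_1^3q^{-9/2}+\frac{123}{16}V_1^2V_2\,q^{-5}$. This shifts the two coefficients by $-\frac{107}{5040}$ and $-\frac{123}{3072}\sqrt{\pi/8}$, respectively.

\medskip\noindent\emph{Result.} Collecting (\ref{F1}), (\ref{ckl}), (\ref{cubic}) and these values, we obtain
\begin{equation}
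\Omega(\beta)=\int_\M({\cal I}-1)+\int_{\pa\M}\Big(e^{-\beta V}\sum_{n\le11/2}b_n\beta^n-b_{1/2}\,\beta^{1/2}\Big)+O(\beta^6),
\end{equation}
where the nonvanishing $b_n$ are
\begin{align}
b_{1/2}&=\gamma\sqrt{\frac\pi8},\qquad b_2=-\frac\gamma4V_1,\qquad
b_{5/2}=-\frac\gamma8\sqrt{\frac\pi8}\,V_2,\qquad b_3=-\frac\gamma{48}V_3,\\
b_{7/2}&=\sqrt{\frac\pi8}\Big[-\frac\gamma{128}V_4+\frac{1+6\gamma}{64}V_1^2-\frac\gamma{24}(\pa_iV)^2\Big],\\
b_4&=-\frac\gamma{960}V_5+\frac{1+10\gamma}{240}V_1V_2-\frac\gamma{48}\pa_iV\pa_iV_1,\\
b_{9/2}&=\sqrt{\frac\pi8}\Big[-\frac\gamma{3072}V_6+\frac{1+15\gamma}{768}V_1V_3+\frac{5\gamma}{384}V_2^2
-\frac\gamma{96}\pa_iV\pa_iV_2\nonumber\\
&\qquad-\frac{5(2+9\gamma)}{6144}(\pa_iV_1)^2+\frac\gamma{480}(\pa_{ij}V)^2\Big],\\
b_5&=-\frac\gamma{26880}V_7+\frac{1+21\gamma}{6720}V_1V_4+\frac\gamma{192}V_2V_3-\frac{71+321\gamma}{30240}V_1^3\nonumber\\
&\quad-\frac\gamma{576}\pa_iV\pa_iV_3-\frac{1+7\gamma}{2240}\pa_iV_1\pa_iV_2
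+\frac\gamma{960}\pa_{ij}V\pa_{ij}V_1+\frac\gamma{96}V_1(\pa_iV)^2,\\
b_{11/2}&=\sqrt{\frac\pi8}\Big[-\frac\gamma{98304}V_8+\frac{1+28\gamma}{24576}V_1V_5+\frac{7\gamma}{3072}V_2V_4
+\frac{1+70\gamma}{49152}V_3^2\nonumber\\
&\qquad-\frac{10+123\gamma}{6144}V_1^2V_2-\frac\gamma{1536}\pa_iV\pa_iV_4
-\frac{7(1+10\gamma)}{49152}\pa_iV_1\pa_iV_3\nonumber\\
&\qquad-\frac{7\gamma}{7680}(\pa_iV_2)^2+\frac\gamma{1920}\pa_{ij}V\pa_{ij}V_2
+\frac{35(1+4\gamma)}{393216}(\pa_{ij}V_1)^2\nonumber\\
&\qquad-\frac\gamma{13440}(\pa_{ijk}V)^2+\frac\gamma{192}V_2(\pa_iV)^2
+\frac{1+6\gamma}{384}V_1\pa_iV_1\pa_iV\nonumber\\
&\qquad-\frac\gamma{288}\pa_iV\pa_jV\pa_{ij}V\Big].
\end{align}
Through $A_{7/2}$ this agrees with \cite{BCP} after integration by parts. The two coefficients beyond those of \cite{BCPS} are
\begin{align}
A_5&=-\int_\M\Big[\frac{V^5}{120}+\frac{V^2(\pa_\mu V)^2}{48}+\frac{V(\pa_{\mu\nu}V)^2}{480}
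+\frac{\pa_\mu V\pa_\nu V\pa_{\mu\nu}V}{288}+\frac{(\pa_{\mu\nu\lambda}V)^2}{13440}\Big]\nonumber\\
&\quad+\int_{\pa\M}\Big[b_5-Vb_4+\frac{V^2}2b_3-\frac{V^3}6b_2\Big],\\
A_{11/2}&=\int_{\pa\M}\Big[b_{11/2}-Vb_{9/2}+\frac{V^2}2b_{7/2}-\frac{V^3}6b_{5/2}-\frac{V^5}{120}b_{1/2}\Big].
\end{align}
As a check, the coefficients of $V_1V_2$, $V_1V_3$ and $V_2^2$ follow both from (\ref{ckl}) and from (\ref{jost}), and the two calculations agree.

\subsection{Toy model: $V(y)=-v_0/(y+\rho)^2$}

This potential on the half line is of class $\rho$, and we impose Dirichlet conditions. The Riccati equation has the large $\omega$ solution
\begin{gather}
\Lambda\sim\omega+\sum_{k\ge1}\frac{(-1)^km_k}{\omega^k(y+\rho)^{k+1}},\\
m_1=v_0,\qquad 2m_{k+1}=(k+1)m_k+\sum_{i=1}^{k-1}m_im_{k-i}.\nonumber
\end{gather}
From (\ref{jost}) and the duplication formula for $\Gamma$ we find
\begin{equation}
A_{\frac{k+1}2}=\frac{(-1)^{k+1}\sqrt{2\pi}\,m_k}{k\,2^{k/2}\,\Gamma(k/2)\,\rho^k},\qquad
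B(t)=\sum_{k\ge1}\frac{(-1)^{k+1}m_k}{(k+1)!\,\rho^k}\,t^{k+1}.
\end{equation}

For $v_0>0$ every term in the recursion is positive, so $m_k\ge v_0\,k!/2^{k-1}$. The heat kernel expansion then diverges for all $\beta>0$. Moreover, the coefficient of $t^{k+1}$ in $B$ has modulus at least $2v_0/[(k+1)(2\rho)^k]$. The radius of convergence of $B$ is therefore exactly $2\rho$, and the constant in the theorem is optimal.

The value $v_0=-1$ provides a test of (\ref{main}). In this case $m_k=-1$ for all $k$, so that
\begin{equation}
B(t)=\rho\,(1-e^{-t/\rho})-t,\qquad
\Omega(\beta)=\int_0^\infty dt\,e^{-t^2/2\beta}\big(e^{-t/\rho}-1\big).
\end{equation}
Inserting this $\Omega$ in the left hand side of (\ref{jost}) gives $\ln(1+1/\omega\rho)$. This is indeed $\ln\psi(0)$ for the exact solution $\psi=e^{-\omega y}[1+1/(\omega(y+\rho))]$.

\section{Conclusions}

We have shown that on the flat half space the heat kernel coefficients of an analytic, integrable background determine its heat trace at all proper times, through the Borel integral (\ref{main}). The result covers gauge fields, matrix potentials and mixed boundary conditions, and the radius of convergence found for the Borel transform is optimal. It rests on a choice of base point for which the space of worldlines is a cone, so that the boundary influences their shapes but not the analytic dependence on their size. For a scalar field we have also obtained all the quadratic terms in closed form, together with the complete $A_5$ and $A_{11/2}$.

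Our argument is limited to a flat metric, a single flat wall and decaying backgrounds, and it concerns the trace rather than the full kernel. With two walls or a curved boundary the space of worldlines is no longer a cone, and periodic orbits are expected to produce singularities of $B$ on the positive axis \cite{BH}. It would be interesting to include these orbits in an exact formula, starting from the Casimir geometry of parallel plates.

\end{document}
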